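# Growth of Sobolev norms for the two-dimensional Zakharov–Kuznetsov equation: the exponent $3(s-1)/10$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider real solutions of
$$\partial_tu+\partial_x(\Delta u+u^2)=0\quad\text{on }\mathbb R\times\mathbb R^2,\qquad u(0)=u_0. \tag{ZK}$$
Solutions with $H^1$ data are global and bounded in $H^1$ (Faminskii [F]).

The best previous bound on higher norms that I know is the theorem of Côte and Valet [CV]. It states that, for integers $s\ge2$,
$$\|u(t)\|_{H^s}\le C(1+|t|)^\beta(1+\|u_0\|_{H^s})\qquad\text{for every }\beta>\tfrac12(s-1).$$
On $\mathbb R\times\mathbb T$, Nowicki-Koth [N] recently obtained $\beta>4(s-1)$ for even $s$. Both papers follow Bourgain and Staffilani in iterating an estimate on time intervals of fixed length. We do not use their results.

**Theorem 1.** *Let $s>1$ be real, $\beta>\frac3{10}(s-1)$, and $A>0$. There is $C=C(s,\beta,A)$ such that every solution of (ZK) with $u_0\in H^s(\mathbb R^2)$ and $\|u_0\|_{H^1}\le A$ satisfies*
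$$\|u(t)\|_{H^s}\le C\big(\|u_0\|_{H^s}+(1+|t|)^{\beta}\big)\qquad(t\in\mathbb R).$$

This lowers the coefficient $1/2$ to $3/10$ and covers all real $s>1$. The growing term also depends on the data only through their $H^1$ norm. I do not claim that $3/10$ is optimal.

The proof uses the fact that waves with different group velocities cross only once. At frequency $\lambda$ and for times $T\le\lambda^{10/3-}$, we bound fluxes of mass and energy through Lipschitz curves. This gives bilinear estimates on all of $[0,T]$ with no loss in $T$. As a consequence, the frequency-$\lambda$ part of $u$ behaves like a free wave on each of about $T^{1/2}$ intervals. The trilinear estimate on one such interval costs $T^{1/8}$, and summing over the intervals costs only $T^{1/4}$. The small parameter of the argument is therefore $T^{3/8}\lambda^{-5/4}$.

Several ideas come from earlier work:

- The use of nonlinear Loomis–Whitney inequalities for (ZK), and the factorization of the determinant in Lemma 2, are due to Kinoshita [K].
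- The flux identity is Kato's local smoothing identity.
- Proving bilinear estimates from conservation laws, and bootstrapping them for the nonlinear solution, follows Planchon–Vega [PV] and Ifrim–Tataru [IT].
- Variation norms are used as in [HHK].

## 2. Preliminaries

### Reduction and quoted results

Make the substitution $(x,y)\mapsto(x+\sqrt3y,\,x-\sqrt3y)$ as in [GH], followed by $t\mapsto-4t$ and $u\mapsto u/4$. The equation becomes
$$\mathcal Pu=\partial(u^2),\qquad \mathcal P=\partial_t-\partial_x^3-\partial_y^3,\qquad \partial=\partial_x+\partial_y .$$
By the scaling $u\mapsto\rho^2u(\rho^3t,\rho x,\rho y)$ we may assume
$$\sup_t\|u(t)\|_{H^1}\le a,$$
where the small constant $a$ will be chosen later. By reversibility we consider only $t\ge0$.

Write $z=(z_1,z_2)=(x,y)$ and $\zeta=(\xi,\eta)$, and set
$$\sigma=\xi+\eta,\qquad q=\xi^2-\xi\eta+\eta^2,\qquad \omega=\sigma q=\xi^3+\eta^3,\qquad S(t)=e^{-it\omega(D)}.$$

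We use three published results.

**(Q1) Local theory** [GH, MP]. There is $b_0>1/2$ such that, for small $a$, the restriction of $u$ to any unit time interval has an extension with $\|S(-t)u\|_{H^{b_0}_tH^1_z}\lesssim a$.

**(Q2) Strichartz estimate** [LP]. $\|S(t)f\|_{L^5(\mathbb R^3)}\lesssim\|f\|_2$.

**(Q3) Algebraic Brascamp–Lieb inequality** (a special case of the main theorem of Duncan [D]). Let $M$ be an open subset of the smooth part of a cubic hypersurface in $\mathbb R^4$. Let $\pi_1,\pi_2,\pi_3:\mathbb R^4\to\mathbb R^2$ be linear. For $p\in M$, let $\mathrm{BL}(p)$ be the best constant in
$$\int_{T_pM}\prod_j h_j\circ\pi_j\le \mathrm{BL}(p)\prod_j\|h_j\|_2\qquad(h_j\ge0).$$
Then, with an absolute constant,
$$\int_M\prod_j h_j\circ\pi_j\,\frac{dS(p)}{\mathrm{BL}(p)}\lesssim\prod_j\|h_j\|_2 .$$

### Notation

Fix $3<\gamma<10/3$ with $(s-1)/\gamma\le\beta$, and put $\alpha=\frac54-\frac{3\gamma}8>0$. We choose, in this order:

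- a large absolute constant $C_*$;
- a large dyadic number $C_0$;
- a small $\delta>0$;
- a small $\varepsilon\ll\alpha$;
- a large $\mu_0$.

Implicit constants may depend on these choices.

Let $\chi$ denote a smooth radial cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. For dyadic $\mu$, put $u_{\le\mu}=\chi(D/\mu)u$ and $u_\mu=P_\mu u=u_{\le\mu}-u_{\le\mu/2}$, with $u_1=u_{\le1}$. "Spectrum" means spatial Fourier support.

We work on $J=[0,T)$ with $T\ge1$. Functions on $J$ are extended by zero. Set
$$n=T^{1/2},\qquad \Gamma=(n/\mu)^{1/4},\qquad \kappa_0=(n\mu)^{-1/2},$$
$$\vartheta_\mu=T^{3/8}\mu^{-5/4}=n^{1/2}\Gamma/\mu=n^{1/2}\kappa_0^{-1/2}\mu^{-3/2}.$$
In a multilinear term, $\mu$ is comparable to the largest frequency present. It will always satisfy $\mu\ge\mu_0$ and $\mu\gtrsim T^{1/\gamma}$, so that $\vartheta_\mu\lesssim\mu^{-\alpha}$. We write $X\lessapprox Y$ for $X\lesssim\mu^{O(\varepsilon)}Y$, with an absolute constant in $O(\varepsilon)$.

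### Variation norms

For right-continuous $v:\mathbb R\to L^2$, let $|v|_p$ be the $p$-variation of $S(-t)v(t)$ for $p=1,2$. Let $|v|_\infty=\sup_t\|v(t)\|_2$. The norm $\|v\|_{V^2(I)}$ is $|v|_\infty+|v|_2$ computed on $I$. Define
$$\|v\|_Y=|v|_\infty+\inf_{v=v'+v''}\big(n^{-1}|v'|_1+|v''|_2\big),\qquad |v|_*=\inf_{v=v'+v''}\big(n^{-1/2}|v'|_1+|v''|_2\big).$$

The squared $2$-variation is superadditive. Hence $\mathbb R$ splits into $O(n)$ intervals on each of which $v''$ has $2$-variation at most $n^{-1/2}|v''|_2$. Approximate $v''$ on each interval by a free wave. The resulting piecewise free wave has $1$-variation $O(n^{1/2}|v''|_2)$, and we move it into $v'$. Thus, at the cost of a constant,
$$\text{in both infima, } |v''|_2\text{ may be replaced by }|v''|_2+n^{1/2}|v''|_\infty. \tag{2.1}$$
Since $|v'|_2^2\le2|v'|_1|v'|_\infty$, it follows that $|v|_2\lesssim n^{1/2}\|v\|_Y$. Therefore
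$$\text{an interval of length $T$ splits into $O(n)$ intervals $I$ with } |I|\le n,\ \ \|v\|_{V^2(I)}\lesssim\|v\|_Y. \tag{2.2}$$

Let $\mathcal Df(t)=\int_{-\infty}^tS(t-t')f(t')\,dt'$. By duality in $\ell^2L^2$,
$$|\mathcal Df|_2=\sup_\psi\Big|\iint f\psi\Big|,\qquad \psi=\sum_j1_{I_j}S(t)\psi_j,\quad \sum_j\|\psi_j\|_2^2\le1, \tag{2.3}$$
where the intervals $I_j$ are disjoint.

An *$L$-average* is an operator
$$\mathcal Av(t)=\int Lk(Lt')S(t')v(t-t')\,dt',$$
where $\hat k\in C_c^\infty(-8,8)$ is taken from a fixed finite list. Its output has space-time Fourier support in $|\tau+\omega|\le8L$. Let $Q_{\le L}$ correspond to $\hat k=\chi$, and put $Q_L=Q_{\le L}-Q_{\le L/2}$. Then $Q_L=Q_{\le2L}Q_L$, and $LQ_L\mathcal D$ is an $L$-average. The bound $\int\|v(t)-S(t')v(t-t')\|_2^p\,dt\le|t'|\,|v|_p^p$ gives
$$\|Q_Lv\|_{L^p_tL^2_z}\lesssim L^{-1/p}|v|_p\qquad(p=1,2). \tag{2.4}$$

## 3. A trilinear estimate on intervals of length $n$

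On the set $\zeta_1+\zeta_2+\zeta_3=0$ define
$$\Phi=\sum_j\omega(\zeta_j)=3(\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3),\qquad Z=\xi_1\eta_2-\xi_2\eta_1,\qquad F=\sum_j\xi_j\eta_j.$$
For a symbol $g$ on this set, put
$$\Lambda_g(f_1,f_2,f_3)=\int g\prod_j\hat f_j(\zeta_j)\,d\zeta_1d\zeta_2,\qquad \mathbf\Lambda_g=\int_{\mathbb R}\Lambda_g\,dt.$$
Let $[g]$ be the norm of $\Lambda_{|g|}$ on $(L^2)^3$.

**Lemma 2.** *Uniformly in $\tau\in\mathbb R$, for $h_j\ge0$,*
$$\int|ZF|^{1/2}\,\delta_0(\Phi-\tau)\prod_j h_j(\zeta_j)\,d\zeta_1d\zeta_2\lesssim\prod_j\|h_j\|_2,$$
*where $\delta_0$ is the Dirac mass.*

*Proof.* We have $\nabla\Phi=(\mathbf p_1,\mathbf p_2)$ with $\mathbf p_j=\nabla\omega(\zeta_j)-\nabla\omega(\zeta_3)$. Expanding gives $|\det(\mathbf p_1,\mathbf p_2)|=9|ZF|$. We claim that
$$\int\delta_0(\mathbf p_1\cdot y_1+\mathbf p_2\cdot y_2)\,h_1(y_1)h_2(y_2)h_3(y_1+y_2)\,dy\le|\det(\mathbf p_1,\mathbf p_2)|^{-1/2}\prod_j\|h_j\|_2.$$
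Applying the same linear change of variables to $y_1$ and $y_2$ reduces this to $\mathbf p_1=(1,0)$, $\mathbf p_2=(0,1)$. The integral is then
$$\int h_1(r,r+r')\,h_2(r''-r,-r)\,h_3(r'',r')\,dr\,dr'dr'',$$
and the claim is the classical Loomis–Whitney inequality.

Thus $\mathrm{BL}\le|\nabla\Phi|\,|9ZF|^{-1/2}$ on $M=\{\Phi=\tau,\ ZF\neq0\}$, with $\pi_j=\zeta_j$. Apply (Q3), using $\delta_0(\Phi-\tau)=dS/|\nabla\Phi|$. ∎

In the rest of this section we assume $|\zeta_1|\lesssim\mu\sim|\zeta_2|\sim|\zeta_3|$, and we put
$$\mathcal N=|\sigma_1|+|\zeta_1||\sigma_2|/\mu.$$
Let $\mathcal J_j$ be the Jacobian of $(\Phi,F)$ in the remaining free frequency when $\zeta_j$ is fixed.

**Lemma 3.**

(a) $\mathcal N\lesssim|\Phi|/\mu^2+|Z|/\mu$.

(b) *If $|F|\ll\mu^2$, then $\max_j|\mathcal J_j|\gtrsim\mu^3$. If also $|\zeta_1|\ll\mu$, then $|\mathcal J_2|,|\mathcal J_3|\gtrsim\mu^3$.*

(c) *For fixed $\zeta_j$ and $\tau$, the set where $|\Phi-\tau|\lesssim L$, $|F|\lesssim\mu\kappa$ and $|\mathcal J_j|\gtrsim\mu^3$ has area $O(L\kappa/\mu^2)$.*

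*Proof.* (a) Let $q(\cdot,\cdot)$ be the symmetric bilinear form associated with $q$. Direct computation gives
$$\sigma_1q(\zeta_2,\zeta_3)=\tfrac13\Phi+\tfrac12Z(\xi_2-\xi_3-\eta_2+\eta_3),$$
$$q(\zeta_2,\zeta_3)^2+\tfrac34Z^2=q(\zeta_2)q(\zeta_3),\qquad \sigma_2\zeta_1-\sigma_1\zeta_2=(Z,-Z).$$
If $|Z|\gtrsim\mu^2$, the claim is trivial. Otherwise the second identity gives $|q(\zeta_2,\zeta_3)|\sim\mu^2$. The first then bounds $\sigma_1$, and the third bounds $\sigma_2\zeta_1$.

(b) With $d_j=\xi_j^3-\eta_j^3$, one computes $\mathcal J_j=4(d_1+d_2+d_3)-3d_j$. If all three Jacobians vanish, then $\xi_j=\eta_j$ for all $j$, so $F=\sum\xi_j^2\ne0$. Homogeneity and compactness give the first assertion.

For the second, note that $F=2\xi_2\eta_2+O(\mu|\zeta_1|)$, which forces $|d_2|\sim\mu^3$. Moreover $d_1$ and $d_2+d_3$ are $O(\mu^2|\zeta_1|)$.

(c) Both $\Phi$ and $F$ are quadratic in the free frequency. By Bézout's theorem, each value of $(\Phi,F)$ has at most four nondegenerate preimages. Now change variables. ∎

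**Lemma 4.** *Suppose $|g|\lesssim\mathcal N$, $L\ge1/n$ and $|I|\le n$. Then*
$$[g1_{|\Phi|\le L}]\lesssim L\Gamma,\qquad \Big|\int_I\Lambda_g(v_1,v_2,v_3)\,dt\Big|\lessapprox\Gamma\prod_j\|v_j\|_{V^2(I)}. \tag{3.1}$$
*Moreover,*
$$\|v\|_{L^4(I\times\mathbb R^2)}\lesssim n^{1/12}\|v\|_{V^2(I)}. \tag{3.2}$$

*Proof.* Let $H_j(\tau,\zeta)\ge0$ be supported in $|\tau+\omega|\lesssim L_j$, with $L_j\ge1/n$. We first show that
$$\int_{\sum\tau_j=0,\ \sum\zeta_j=0}|g|\prod_jH_j\lesssim\Gamma\prod_jL_j^{1/2}\|H_j\|_2. \tag{3.3}$$

Split the region $|F|\le\mu\kappa_0$ according to which $|\mathcal J_j|$ is largest; say it is $|\mathcal J_1|$. By Lemma 3(b),(c), for fixed $(\tau_1,\zeta_1)$ the variables $(\tau_2,\zeta_2)$ range over a set of measure $O(L_2L_3\kappa_0/\mu^2)$. Since $|g|\lesssim\mu$, Cauchy–Schwarz gives the constant
$$(L_2L_3\kappa_0)^{1/2}\le\Gamma(L_1L_2L_3)^{1/2}.$$

In the complementary region, Lemma 3(a) gives
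$$|g|\lesssim\Gamma|ZF|^{1/2}+(L_{\max}/\mu)^{1/2}.$$
For the first term, fix the three values $\tau_j+\omega(\zeta_j)$, apply Lemma 2, and integrate in these values.

For the second term, (Q2) gives $\|\check H_j\|_5\lesssim L_j^{1/2}\|H_j\|_2$. Interpolating with $L^2$,
$$\|\check H_j\|_4\lesssim L_j^{5/12}\|H_j\|_2. \tag{3.4}$$
Put the factor with the largest $L_j$ in $L^2$ and the other two in $L^4$. This gives (3.3) with the constant $n^{1/6}\mu^{-1/2}\le\Gamma$.

The choice $H_j=h_j(\zeta)1_{|\tau+\omega|\le3L}$ in (3.3) proves the first part of (3.1).

For the second part, write $1_Iv=Q_{\le1/n}(1_Iv)+\sum_{L>1/n}Q_L(1_Iv)$. The piece at level $L$ has $L^2$ norm $O(L^{-1/2}\|v\|_{V^2(I)})$. Apply (3.3) to the $O(\log^3\mu)$ terms with $L_{\max}\le\mu^{100}$. The other terms are summable by the trivial bound $\mu^2L_{\min}^{1/2}\prod\|H_j\|_2$. The same decomposition and (3.4) give (3.2). ∎

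We record a consequence. Let $|g|\lesssim\mathcal N$, let $v_2,v_3$ be supported in $J$, and let $\mathcal A_j$ be $L$-averages. Then
$$|\mathbf\Lambda_g(\mathcal A_1v_1,\mathcal A_2v_2,\mathcal A_3v_3)|\lessapprox\mu\vartheta_\mu\big(|v_1|_2+n^{1/2}|v_1|_\infty\big)\|v_2\|_Y\|v_3\|_Y. \tag{3.5}$$
The same holds with the roles of the three functions permuted.

Indeed, it suffices to treat the shifts $S(t_j)v_j(t-t_j)$, which have the same norms as $v_j$. By (2.2) and superadditivity, the time support splits into $O(n)$ intervals of length at most $n$ on which the three $V^2$ norms are bounded by constants times $n^{-1/2}|v_1|_2+|v_1|_\infty$, $\|v_2\|_Y$ and $\|v_3\|_Y$. Sum (3.1) over these intervals.

## 4. Flux norms

Fix $\phi>0$ on $\mathbb R$ with
$$\int\phi^2=1,\qquad \operatorname{supp}\hat\phi\subset[-1,1],\qquad |\phi'|+|\phi''|\lesssim\phi.$$
For example, convolve $(1+r^2)^{-1}$ with a nonnegative band-limited Schwartz function.

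A *window* $V$ consists of a direction $k\in\{1,2\}$ and an interval of velocities $[c-h,c+h]$. Write $\phi_r(z)=\phi(z_k-r)$. A *$V$-cutoff* is a Lipschitz function $w(t,r)$ with values in $[0,1]$ such that
$$\dot w:=w_t+cw_r\ge h|w_r|.$$
The associated *$V$-weight* is $W(t,z)=\int w(t,r)\phi_r(z)^2\,dr$. It satisfies $0\le W\le1$ and $|\nabla W|\lesssim1$, and it has spectrum in $|\zeta|\le2$. Define
$$\|v\|_V^2=\sup_w\iint\dot w\,\|\phi_rv(t)\|_2^2\,dr\,dt .$$

This norm is monotone in $|v|$ and invariant under space-time translations. In particular, convolution with an $L^1$ kernel is bounded for it. Taking $w=w(t)$ shows that $|v|_\infty\le\|v\|_V$.

Two windows are *disjoint* if they have the same direction and disjoint intervals. In that case we write $d=|c-c'|$.

**Lemma 5 (crossing).** *If $V,V'$ are disjoint and $v,v'\in C(J;L^2)$, then*
$$\iint\|\phi_rv\|_2^2\,\|\phi_rv'\|_2^2\,dr\,dt\le d^{-1}\|v\|_V^2\|v'\|_{V'}^2.$$
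*The same holds for arbitrary space-time translates of $v$ and $v'$.*

*Proof.* After a shear and a reflection of the $(t,r)$-plane, we may assume $c=0$ and $c'-h'>h$. Let $\rho\in C_c^\infty$ satisfy $0\le\rho(t,r)\le\|\phi_rv(t)\|_2^2$.

If $\tau(r)$ is $h^{-1}$-Lipschitz, then every smooth nondecreasing $[0,1]$-valued function of $t-\tau(r)$ with bounded derivative is a $V$-cutoff. Letting such functions approach a step function gives
$$\int\rho(\tau(r),r)\,dr\le\|v\|_V^2.$$
Define
$$\Psi(t,r)=\sup\Big\{\int_{-\infty}^r\rho(\tau(r'),r')\,dr':\ \tau(r)=t,\ |\tau'|\le h^{-1}\Big\}.$$
Then $0\le\Psi\le\|v\|_V^2$. Translating the competing curves shows that $\Psi$ is Lipschitz. Extending them by straight segments shows that $\Psi_r\pm h^{-1}\Psi_t\ge\rho$ almost everywhere.

Hence $\Psi_t+c''\Psi_r\ge c''\rho$ for every $c''\ge h$. So $w=\Psi/\|v\|_V^2$ is a $V'$-cutoff with $w_t+c'w_r\ge d\rho/\|v\|_V^2$. Insert it in the definition of $\|v'\|_{V'}$, and let $\rho$ increase to $\|\phi_rv\|_2^2$. ∎

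Let $Q$ run over a grid of squares of side $R\ge1$. Integrating Lemma 5 over translations of size $O(R)$ gives
$$\int\sum_Q\|v\|_{L^2(3Q)}^2\|v'\|_{L^2(3Q)}^2\,dt\lesssim\frac Rd\,\|v\|_V^2\|v'\|_{V'}^2. \tag{4.1}$$
If $v$ has spectrum in $|\zeta|\lesssim K$ with $K\ge1$, then Bernstein's inequality for $\phi_rv$ gives
$$\|vv'\|_{L^2_{t,z}}\lesssim Kd^{-1/2}\|v\|_V\|v'\|_{V'}. \tag{4.2}$$

A symmetric set of frequencies is *adapted* to $V$ if $h$ exceeds a large absolute constant and $|\partial_k\omega-c|\le h/8$ within distance $10$ of the set.

**Lemma 6.** *Let $W$ be a $V$-weight. Let $v(t)$ and $\psi_0$ be real, with spectra within distance $2$ of an adapted set. Then*
$$\frac d{dt}\int Wv^2\ge\frac34\int\dot w\,\|\phi_rv\|_2^2\,dr+2\int Wv\,\mathcal Pv, \tag{4.3}$$
$$|\mathcal D([\mathcal P,W]v)|_2\lesssim\|v\|_V,\qquad \|S(t)\psi_0\|_V+\|WS(t)\psi_0\|_{V^2}\lesssim\|\psi_0\|_2. \tag{4.4}$$

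*Proof.* We have
$$\frac d{dt}\int Wv^2=\int v\,[\mathcal P,W]v+2\int Wv\,\mathcal Pv.$$
At each time $[\mathcal P,W]$ is a symmetric operator. Its quadratic form is $\int(w_t\|\phi_rv\|_2^2+w_rj_r)\,dr$, where
$$j_r=3\|\phi_r\partial_kv\|_2^2-\int\partial_k^2(\phi_r^2)\,v^2=3\|\partial_k(\phi_rv)\|_2^2+O(\|\phi_rv\|_2^2).$$
For spectra within distance $4$ of the adapted set, Plancherel's theorem gives
$$\big|j_r-c\|\phi_rv\|_2^2\big|\le\tfrac h4\|\phi_rv\|_2^2.$$
The quadratic form therefore lies between $\frac34$ and $\frac54$ times $\int\dot w\|\phi_rv\|_2^2\,dr$. This proves (4.3) and the bound on $\|S(t)\psi_0\|_V$.

Next take $\psi$ as in (2.3). We may assume its spectrum lies within distance $4$ of the adapted set. Cauchy–Schwarz for the nonnegative form above gives
$$\Big|\iint\psi\,[\mathcal P,W]v\Big|\lesssim\|v\|_V\Big(\sum_j\|S(t)\psi_j\|_V^2\Big)^{1/2}\lesssim\|v\|_V .$$
The remaining bound follows from $\mathcal P(WS(t)\psi_0)=[\mathcal P,W]S(t)\psi_0$. ∎

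## 5. The bootstrap and the proof of Theorem 1

Choose a finite smooth partition of unity $(\beta_\theta)$ on $\{1/2\le|\zeta|\le2\}$. We require each $\beta_\theta$ to be even in $\xi$ and in $\eta$, and $\nabla\omega=3(\xi^2,\eta^2)$ to vary by at most $\delta$ on its support.

Put $u_{\mu,\theta}=\beta_\theta(D/\mu)u_\mu$, and call the support of the multiplier $u\mapsto u_{\mu,\theta}$ a *cell*. Pick a point $\zeta_\theta\in\operatorname{supp}\beta_\theta$ in the annulus. In direction $k$ we use two kinds of windows:

- $V^k_{\mu,\theta}$, with $c=\mu^2\partial_k\omega(\zeta_\theta)$ and $h=16\delta\mu^2$;
- $V^k_\mu$, with $c=0$ and $h=C_*\mu^2$.

For $\mu\ge\mu_0$, the cell is adapted to $V^k_{\mu,\theta}$, and the ball $\{|\zeta|\le2\mu\}$ is adapted to $V^k_\mu$. On $J$ define
$$B_\mu=\mu\sum_{\theta,k}\|u_{\mu,\theta}\|_{V^k_{\mu,\theta}}+\mu^{1-\varepsilon}\|u_\mu\|_Y,\qquad E_\mu=\sum_k\big\||u_{\le\mu}|+|\nabla u_{\le\mu}|\big\|_{V^k_\mu}.$$
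Note that $\mu|u_\mu|_\infty\le B_\mu$.

**Proposition 7.** *Let $a$ be sufficiently small and let $\lambda\ge\max(C_0^3\mu_0,T^{1/\gamma})$. Suppose that*
$$B:=\sup_{\mu\ge\lambda/C_0^3}B_\mu\le1,\qquad E:=\sup_{\mu\ge\lambda/C_0^3}E_\mu\le1.$$
*Then, with constants independent of $a$, $\lambda$ and $T$,*
$$B_\lambda\lesssim\lambda\|u_\lambda(0)\|_2+\lambda^{-\varepsilon/2}B,\qquad E_\lambda\lesssim a+\lambda^{-\varepsilon/2}(B+E).$$

We prove this in §§6–8.

*Proof of Theorem 1.* By (Q1), on a unit interval we can write
$$u(t)=\int e^{it\tau}S(t)f_\tau\,d\tau,\qquad \int\|f_\tau\|_{H^1}\,d\tau\lesssim a.$$
Also, functions in $H^{b_0}(\mathbb R;L^2)$ have bounded $2$-variation. By (4.4) and Minkowski's inequality,
$$B_\mu+E_\mu\lesssim Ta\qquad(\mu\ge\mu_0). \tag{5.1}$$

Put $C_1=C_0^{10}$. We claim that, for a suitable $M$ and small $a$, on every interval of length $T=C_1^j$,
$$B_\lambda+E_\lambda\le Ma\qquad\text{for }\lambda\ge\max(\mu_0,T^{1/\gamma}). \tag{5.2}$$

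Suppose this holds for $j-1$, with $j$ large, and let $\lambda\ge T^{1/\gamma}$. Split the interval into $C_1$ equal parts. Since $\lambda/C_0^3\ge(T/C_1)^{1/\gamma}$, and the $Y$ norm decreases as $n$ increases, the triangle inequality gives $B,E\le C_1Ma$. If $C_1Ma\le1$, Proposition 7 yields
$$B_\lambda+E_\lambda\le Ca+CT^{-\varepsilon/(2\gamma)}C_1Ma.$$
This is at most $Ma$ provided $M\ge2C$ and $j>j_0$, where $j_0$ does not depend on $M$ or $a$. Choose $M$ so large that (5.1) covers $j\le j_0$, and then choose $a\le1/(C_1M)$. This proves (5.2).

Now let $T=C_1^j$ be large, and let $N$ be the least dyadic number with $N\ge T^{1/\gamma}$. As just shown, Proposition 7 applies to every $\lambda\ge N$. The quantity $B^*_\lambda=\sup_{\mu\ge\lambda}B_\mu$ is at most $1$ for $\lambda\ge N/C_0^3$, and
$$B^*_\lambda\lesssim\sup_{\mu\ge\lambda}\mu\|u_\mu(0)\|_2+N^{-\varepsilon/2}B^*_{\lambda/C_0^3}\qquad(\lambda\ge N).$$
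Let $\Sigma^2=\sum_{N\le\lambda\le N'}(\lambda^{s-1}B_\lambda^*)^2$. Since $s>1$,
$$\Sigma\le C_s\|u_0\|_{H^s}+C_sN^{-\varepsilon/2}(\Sigma+N^{s-1}).$$
For $T$ large depending on $s$, we absorb $\Sigma$ and let $N'\to\infty$. Using the $H^1$ bound for frequencies below $N$, we obtain
$$\sup_{t\in J}\|u(t)\|_{H^s}\lesssim_s\|u_0\|_{H^s}+T^{(s-1)/\gamma}.$$
Undoing the scaling proves the theorem. ∎

## 6. Consequences of the bootstrap hypothesis

From now on we assume the hypotheses of Proposition 7.

Let $\mu\ge\lambda/C_0^2$ and put $\bar\mu=16\mu/C_0$. For every cell of frequency $\nu\ge\mu/8$ there is a direction $k$ such that
$$V^k_{\nu,\theta}\text{ and }V^k_{\bar\mu}\text{ are disjoint, with }d\sim\nu^2. \tag{6.1}$$
For $K\le\bar\mu/2$ we also have $\|u_K\|_{V^k_{\bar\mu}}\lesssim1/K$. Hence (4.2) gives
$$\|u_Ku_\mu\|_{L^2_{t,z}}\lesssim B\mu^{-2}\qquad(K\le8\mu/C_0). \tag{6.2}$$
By (2.2) and (3.2), $\|u_\mu\|_{L^4_{t,z}}^2\lesssim T^{1/3}\|u_\mu\|_Y^2$. Therefore
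$$\|u_\nu u_\mu\|_{L^2_{t,z}}\lessapprox T^{1/3}B\mu^{-2}\qquad(\nu\le\mu). \tag{6.3}$$
Both estimates remain true if either factor is convolved with an $L^1$ kernel.

Below, $m(D)$ denotes convolution with a real kernel of $L^1$ norm $O(1)$.

**Lemma 8.** *Let $W=1$, or let $W$ be a $V$-weight such that the support of the symbol of $m(D)P_\nu$ is adapted to $V$.*

(a) *If $\mu\sim\mu'\gtrsim\nu$ and $\mu,\mu'\ge\lambda/C_0^3$, then*
$$\big|\mathcal D\big(Wm(D)P_\nu\partial(u_\mu u_{\mu'})\big)\big|_*\lessapprox\vartheta_\mu B/\mu.$$

(b) *If $\nu\ge\lambda/(8C_0)$ and $v=m(D)u_\nu$, then*
$$\|Wv\|_Y\lesssim\|v\|_V+B\nu^{-1}\log\nu.$$
*The first term on the right is absent when $W=1$.*

*Proof.* (a) Let $f$ be the forcing term. Take a partition (2.2) of $J$ that works for both $u_\mu$ and $u_{\mu'}$.

In (2.3) we may restrict the spectrum of $\psi$ to that of $f$. Then (4.4) gives
$$\|W\psi\|_{V^2}^2\lesssim\sum_j\|WS(t)\psi_j\|^2_{V^2}\lesssim1.$$
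By (3.1), the $2$-variation of $\mathcal Df$ on each interval of the partition is at most some $b\lessapprox\Gamma B^2\mu^{-2}$.

Let $v'$ be the piecewise free wave that agrees with $\mathcal Df$ at the partition points. Then $|v'|_1\lesssim nb$ and $|\mathcal Df-v'|_2\lesssim n^{1/2}b$. This proves (a), since $n^{1/2}\Gamma=\mu\vartheta_\mu$.

(b) Apart from two endpoint jumps of size $O(B/\nu)$, the function $Wv$ equals $\mathcal D$ applied to
$$[\mathcal P,W]v+Wm(D)P_\nu\partial\big(2u_{\le\nu/C_0}u_{>\nu/C_0}+u_{>\nu/C_0}^2\big).$$
The commutator is handled by (4.4). The square is handled by summing (a).

By (6.2), the mixed term has $L^2_{t,z}$ norm $O(B\nu^{-1}\log\nu)$. The $1$-variation of its Duhamel integral is at most its $L^1_tL^2_z$ norm, which is $O(nB\nu^{-1}\log\nu)$. ∎

A *wave of frequency $\nu$ and size $b$* is a function $v\in C(J;L^2)$ with spectrum within distance $2$ of a cell $(\nu,\theta)$ and with
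$$\|v\|_Y+\sum_k\|v\|_{V^k_{\nu,\theta}}\le b.$$
For $\nu\ge\lambda/C_0^3$, the function $u_{\nu,\theta}$ is a wave of size $O(B\nu^{\varepsilon-1})$. Every wave of size $b$ satisfies
$$\|v\|_{L^2_{t,z}}\le nb,\qquad \|Q_Lv\|_{L^2_{t,z}}\lesssim(n/L)^{1/2}b. \tag{6.4}$$

## 7. Trilinear estimates on the whole interval

Two functions are *separated, with sizes $b,b'$,* if $\|v\|_V\le b$ and $\|v'\|_{V'}\le b'$ for disjoint windows with $d\gtrsim\mu^2$. Write $g_L=g\,\chi(\Phi/24L)$.

**Lemma 9.** *Let $g$ be supported in $|\zeta_j|\lesssim\mu$ and satisfy $|\nabla^lg|\lesssim_l\mu R^l$ for all $l$, where $1+\mu^2/L\le R\le\mu^5$. Let $v_2,v_3\in C(J;L^2)$ have spectra in $|\zeta|\lesssim\mu$. For $L$-averages $\mathcal A_j$, put*
$$X=|\mathbf\Lambda_g(\mathcal A_1f,\mathcal A_2v_2,\mathcal A_3v_3)|.$$

(a) *If $v_2,v_3$ are separated with sizes $b_2,b_3$, then*
$$X\lessapprox\big([g_L]R^{1/2}\mu^{-1}+\mu^{-100}\big)\|f\|_{L^2_{t,z}}b_2b_3.$$
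*The same holds with the slots permuted.*

(b) *Suppose $|f|\le e^2$ with $e\in C(J;L^2)$, and that $e,v_j$ are separated with sizes $1,b_j$ for $j=2,3$. Suppose also that $\int|g_L|\,d\zeta_1\le M$ whenever $\zeta_2$ or $\zeta_3$ is fixed. Then*
$$X\lessapprox(MR\mu^{-2}+\mu^{-100})b_2b_3.$$

*Proof.* The space-time Fourier supports allow us to replace $g$ by $g_L$. Expand the three averages. We obtain an integral, against $\prod_j Lk_j(Lt_j)\,dt_j$, of forms $\mathbf\Lambda_{g'}$ evaluated on time translates of $f,v_2,v_3$, where
$$g'=g_L\,e^{-i\sum t_j\omega(\zeta_j)}.$$
Put $R'=R(1+L\sum|t_j|)$. Then $|\nabla^lg'|\lesssim_l\mu R'^l$. Integrating by parts, the kernel of $\Lambda_{g'}$ on $\mathbb R^4$ has $L^1$ norm $O(\mu^{-200}(R'/R)^4)$ outside the ball of radius $\mu^\varepsilon R'$.

For a grid of squares $Q$ of side $\mu^\varepsilon R'$, we may therefore replace $\Lambda_{g'}(f_1,f_2,f_3)$ by
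$$\sum_Q\Lambda_{g'}(1_Qf_1,1_{3Q}f_2,1_{3Q}f_3).$$
By the Hölder and Bernstein inequalities, the error is covered by the terms $\mu^{-100}$.

In case (a), bound each summand by $[g_L]$ times the three local $L^2$ norms. In case (b), Schur's test bounds it by a constant times
$$M\|f_1\|_{L^1(Q)}\|f_2\|_{L^2(3Q)}\|f_3\|_{L^2(3Q)}.$$
In both cases conclude by Cauchy–Schwarz and (4.1). Powers of $R'/R$ are absorbed by the decay of the kernels $k_j$. ∎

We will use the telescoping identity
$$\mathbf\Lambda_g(v_1,v_2,v_3)=\mathbf\Lambda_g(Q_{\le L_0}v_1,Q_{\le L_0}v_2,Q_{\le L_0}v_3)+\sum_{L=2^jL_0,\ j\ge1}\ \sum_{i=1}^3\mathbf\Lambda^{L,i}. \tag{7.1}$$
Here $\mathbf\Lambda^{L,i}$ has $Q_L$ in slot $i$, and $Q_{\le L}$ or $Q_{\le L/2}$ in the other slots. We call the first term the *base term*.

In our applications, the terms with $L>\mu^{100}$ are negligible by (2.4) and the trivial bound $[g]\lesssim\mu^2$. Only $O(\log\mu)$ terms remain, so it suffices to bound each one.

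Call $g$ *smooth* if $|\nabla^lg|\lesssim_l\mu$ for all $l\ge0$ in the relevant frequency region. We insert smooth cutoffs to that region without further comment.

**Lemma 10 (comparable frequencies).** *Let $v_1,v_2,v_3$ be waves with frequencies in $[\mu/C_0^2,\mu]$ and sizes $b_j$. If $g$ is smooth and $|g|\lesssim|\sigma_1|$, then*
$$|\mathbf\Lambda_g(v_1,v_2,v_3)|\lessapprox\mu\vartheta_\mu^{1/2}b_1b_2b_3.$$

*Proof.* We omit the factor $b_1b_2b_3$. If two of the cells have disjoint windows in some direction, the corresponding waves are separated. Otherwise their velocities differ by at most $C\delta\mu^2$, with $C$ absolute.

The relation $\sum\xi_j=0$ implies $\max\xi_j^2-\min\xi_j^2\ge\frac34\max\xi_j^2$, and likewise for $\eta$. So at least one pair is separated, unless the form vanishes.

Use (7.1) with $L_0=1/n$, and take $R=1+\mu^2/L$. By Lemma 4, $[g_L]\lesssim\min(L\Gamma,\mu^2)$.

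Consider the base term, or a term $\mathbf\Lambda^{L,i}$ in which the other two waves are separated. By Lemma 9(a) and (6.4), it is
$$\lessapprox\min(L\Gamma,\mu^2)\,R^{1/2}\mu^{-1}(n/L)^{1/2}\lesssim n^{1/2}(\Gamma+\Gamma^{1/2})\lesssim\mu\vartheta_\mu^{1/2}.$$

It remains to treat $\mathbf\Lambda^{L,i}$ when the other two velocities differ by at most $C\delta\mu^2$. If those velocities are exactly equal, then $\Phi=\frac34\omega(\zeta_i)$. If in addition $\Phi=0$, then $\xi_i=-\eta_i\neq0$, the other two frequencies both equal $-\zeta_i/2$, and $F=\frac32\xi_i\eta_i\ne0$.

By compactness, for $\delta$ small depending on $C_0$, we therefore have $|\Phi|\gtrsim\mu^3$ or $|F|\gtrsim\mu^2$ on the spectra. Lemma 3(a) then gives
$$|g|\lesssim|\Phi|/\mu^2+|ZF|^{1/2}/\mu.$$
By Cauchy–Schwarz and Lemma 2, the restriction of $g_L$ to the spectra satisfies $[g_L]\lesssim L/\mu$.

Split $v_i=v'+v''$ as in (2.1). By (2.4) with $p=1$, the part $v'$ contributes $O(n/\mu)=O(\mu\vartheta_\mu)$. By (3.5), the part $v''$ contributes $\lessapprox\mu\vartheta_\mu$. ∎

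**Lemma 11 (one low frequency).** *Let $\mu\ge\lambda/2$ and $1\le K\le\mu/C_0$. Let $v_2,v_3$ be waves with frequencies in $[\mu/8,8\mu]$ and sizes $b_2,b_3$. Let $v_1=Wm(D)u_K$, and let $g$ be smooth. Assume one of the following.*

(i) *$W=1$, $|g|\lesssim\mathcal N$, and*
$$|g|\lesssim\big(|\xi_1\xi_2|+|\eta_1\eta_2|+K|\zeta_1|\big)/\mu. \tag{7.2}$$

(ii) *$W$ is a $V$-weight as in Lemma 8 with $\nu=K$, $\ \|m(D)u_K\|_V\lesssim1/K$, and $|g|\lesssim K|\sigma_1|/\mu$.*

*Then*
$$|\mathbf\Lambda_g(v_1,v_2,v_3)|\lessapprox\vartheta_\mu b_2b_3.$$

*Proof.* We omit the factor $b_2b_3$ and restrict $g$ to $|\zeta_1|\le8K$. In both cases $|g|\lesssim\mathcal N\lesssim K$, and (7.2) holds.

**Step 1: a pointwise bound.** We claim that
$$|g|\lesssim|\Phi|/\mu^2+|Z|(|F|+K\mu)/\mu^3. \tag{7.3}$$
If $|F|\gtrsim\mu^2$, this is Lemma 3(a).

Otherwise, since $F=2\xi_2\eta_2+O(K\mu)$, we may assume by symmetry that $|\xi_2|\lesssim|F|/\mu+K\ll\mu$. Then $|\sigma_2|\sim\mu$, so $|\zeta_1|\lesssim\mathcal N$. The formula for $\Phi$ gives $|\eta_1|\lesssim|\Phi|/\mu^2+|\xi_1\xi_2|/\mu$. Hence (7.2) implies
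$$|g|\lesssim|\Phi|/\mu^2+|\zeta_1|(|F|+K\mu)/\mu^2,$$
and Lemma 3(a) gives (7.3).

**Step 2: decomposition in $F$.** Using smooth cutoffs, write $g=\sum_\kappa g^\kappa$, where $\kappa=2^j\kappa_0\le K$ and $|F|\sim\mu\kappa$ on the support of $g^\kappa$. The first piece covers all of $|F|\lesssim\mu\kappa_0$. The last piece, with $\kappa\sim K$, covers all of $|F|\gtrsim\mu K$. There are $O(\log\mu)$ pieces.

For fixed $\zeta_2$ or fixed $\zeta_3$, the support of $g^\kappa_L$ has area $O(L\kappa/\mu^2)$. For the last piece, this holds because one partial derivative of $\Phi$ in $\zeta_1$ has size $\mu^2$ throughout $|\zeta_1|\le8K$. For the other pieces it follows from Lemma 3(b),(c). Consequently
$$M\lesssim KL\kappa/\mu^2,\qquad [g^\kappa_L]\lesssim K(L\kappa)^{1/2}/\mu, \tag{7.4}$$
with $M$ as in Lemma 9(b). For $L\ge1/n$ we also have
$$[g^\kappa_L]\lesssim LK\kappa^{-1/2}\mu^{-3/2}. \tag{7.5}$$
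For $\kappa=\kappa_0$, this follows from (7.4). For $\kappa>\kappa_0$, use $|Z|\lesssim K\mu$ and $\mu\kappa\lesssim|F|\lesssim\mu^2$ in (7.3) to get
$$|g_L^\kappa|\lesssim L\mu^{-2}+K\kappa^{-1/2}\mu^{-3/2}|ZF|^{1/2}.$$
Then (7.5) follows from $[1_{|\zeta_1|\le8K}]\lesssim K$ and Lemma 2.

**Step 3: the base term and the slots $i=2,3$.** Apply (7.1) to $g^\kappa$ with
$$L_0=\frac{\kappa}{n\kappa_0},\qquad R=1+\frac1\kappa+\frac{\mu^2}L .$$
For $L\ge L_0$ we have $R\lesssim\mu^2/L_0=n^{1/2}\mu^{3/2}/\kappa$.

By (6.1), $v_1$ is separated from each of $v_2,v_3$, with size $O(1/K)$. By Lemma 9(a), (6.4) and (7.5), the base term is
$$\lessapprox L_0^{1/2}\kappa^{-1/2}\mu^{-3/2}n=\vartheta_\mu.$$
For $i=2,3$ we argue in the same way. We use (7.5) for the part $\mu^2/L$ of $R$, and (7.4) for the part $1+1/\kappa$. This gives
$$|\mathbf\Lambda^{L,i}|\lessapprox n^{1/2}\big(\kappa^{-1/2}\mu^{-3/2}+(1+\kappa)^{1/2}\mu^{-2}\big)\lesssim\vartheta_\mu .$$

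**Step 4: the slot $i=1$.** Here we use the equation for $u_K$. Write
$$v_1=\mathcal Df+f_0+f_1,\qquad f=Wm(D)P_K\partial(u_{\le\bar\mu}^2).$$
The function $f_0$ is the piecewise free wave formed by the two endpoint jumps, so $|f_0|_1\lesssim1/K$. The function $f_1$ is the Duhamel integral of the commutator with $W$ and of the remaining products $u_\nu u_{\nu'}$, for which $\nu\sim\nu'\gtrsim\bar\mu$. By (4.4) and Lemma 8(a),
$$|f_1|_*\lesssim1/\mu\ \text{ in case (i)},\qquad |f_1|_*\lesssim1/K\ \text{ in case (ii)}.$$
In particular $|v_1|_2\lesssim\mu^{10}$, which justifies discarding the terms with $L>\mu^{100}$.

The function $f$ is an $L^1$ superposition of functions dominated by translates of $e^2$, where $e=|u_{\le\bar\mu}|+|\nabla u_{\le\bar\mu}|$. By (6.1) and $E\le1$, the function $e$ is separated from $v_2$ and from $v_3$. Since $LQ_L\mathcal D$ is an $L$-average, Lemma 9(b) and (7.4) show that $\mathcal Df$ contributes
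$$\lessapprox K\kappa R\mu^{-4}\lesssim n^{1/2}\mu^{-3/2}\le\vartheta_\mu.$$

Finally, split $f_1=f'+f''$ as in (2.1). We have $|f_0+f'|_1\lesssim n^{1/2}/K$. By (2.4) and (7.5), this part contributes $O(n^{1/2}\kappa^{-1/2}\mu^{-3/2})=O(\vartheta_\mu)$.

By (3.5), the part $f''$ contributes $\lessapprox\mu\vartheta_\mu|f_1|_*$ in case (i). In case (ii), the symbol supplies an extra factor $K/\mu$, and the contribution is $\lessapprox K\vartheta_\mu|f_1|_*$. Both bounds are $\lessapprox\vartheta_\mu$. ∎

## 8. Proof of Proposition 7

In this section put $u^{lo}=u_{\le\lambda/C_0}$ and $u^{hi}=u-u^{lo}$. High-frequency factors are split into cells whenever Lemma 10 or Lemma 11 is applied.

### The bound for $B_\lambda$

Lemma 8(b) gives $\lambda^{1-\varepsilon}\|u_\lambda\|_Y\lesssim\lambda^{-\varepsilon/2}B$. It remains to estimate the flux norms.

Fix $V=V^k_{\lambda,\theta}$ and define
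$$v=p(D)u,\qquad p(\zeta)=\Big(1-\frac{\xi\eta}{2|\zeta|^2}\Big)\beta_\theta(\zeta/\lambda)\big(\chi(\zeta/\lambda)-\chi(2\zeta/\lambda)\big).$$
The first factor lies in $[3/4,5/4]$. Hence $v$ and $u_{\lambda,\theta}$ are obtained from each other by convolution with kernels of bounded $L^1$ norm. This factor is chosen so that
$$2\sigma\partial_\xi p+p=0\ \text{ on }\{\xi=0\},\qquad 2\sigma\partial_\eta p+p=0\ \text{ on }\{\eta=0\}. \tag{8.1}$$

Write
$$\mathcal Pv=u^{lo}\partial v+\partial(u^{lo}v)+G_1+G_2,$$
where
$$G_1=2p(D)\partial(u^{lo}u^{hi})-u^{lo}\partial v-\partial(u^{lo}v),\qquad G_2=p(D)\partial\big((u^{hi})^2\big).$$

Let $W$ be a $V$-weight. In (4.3), the first two terms of $\mathcal Pv$ contribute $-2\int(\partial W)u^{lo}v^2$. Since $\|u^{lo}\|_{L^\infty}\lesssim\lambda\ll h$, this is at most $\frac14\int\dot w\|\phi_rv\|_2^2\,dr$ in absolute value.

Integrate (4.3) over $J$. Bound the resulting term $\|v(T)\|_2^2$ using the exact $L^2$ identity, which corresponds to $W=1$. We obtain
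$$\|v\|_V^2\lesssim\|v(0)\|_2^2+\sup_W\Big|\iint Wv\,(G_1+G_2)\Big|. \tag{8.2}$$
By Lemma 8(b), $Wv$ is a wave of size $\lessapprox B/\lambda$.

Up to a constant factor, the $G_1$ term is a sum of forms $\mathbf\Lambda_g(u_K,Wv,u_\nu)$, with $K\le\lambda/C_0$, $\lambda/4\le\nu\le4\lambda$, and
$$g=2\sigma_2\big(p(\zeta_2+\zeta_1)-p(\zeta_2)\big)+\sigma_1p(\zeta_2+\zeta_1).$$
The mean value theorem gives $|g|\lesssim\mathcal N$. Taylor's formula gives
$$g=\xi_1(2\sigma\partial_\xi p+p)(\zeta_2)+\eta_1(2\sigma\partial_\eta p+p)(\zeta_2)+O(|\zeta_1|^2/\lambda).$$
So (8.1) implies (7.2). By Lemma 11(i), the $G_1$ term is $\lessapprox\vartheta_\lambda B^2\lambda^{-2}$.

In the $G_2$ term, consider inputs $u_\mu,u_{\mu'}$ with $\mu\ge\mu'$.

- If $\mu<C_0\lambda$, Lemma 10 gives a contribution $\lessapprox\vartheta_\lambda^{1/2}B^3\lambda^{-2}$.
- If $\mu\ge C_0\lambda$, Lemma 11(ii) with $K=\lambda$ gives a contribution $\lessapprox(\mu/\lambda)\vartheta_\mu B^2\mu^{-2}$.

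These bounds are summable, and the supremum in (8.2) is $O(\lambda^{-2-\alpha/4}B^2)$. This proves the bound for $B_\lambda$.

### The bound for $E_\lambda$

Let $\chi_\lambda=\chi(\cdot/\lambda)$, $U=u_{\le\lambda}$ and $H=q(D)U-U^2$. Then
$$U_t=-\partial H+G,\qquad G=\chi_\lambda(D)\partial(u^2)-\partial(U^2).$$
Write $q(D)=-\operatorname{div}(\mathbf A\nabla)$, where $\mathbf A$ is a positive definite symmetric matrix. Define
$$\mathfrak e=\tfrac12\mathbf A\nabla U\cdot\nabla U-\tfrac13U^3+U^2.$$
Differentiating in time gives
$$\mathfrak e_t=-\operatorname{div}\big((\partial H)\mathbf A\nabla U\big)-H\partial H-2U\partial H+\mathfrak s,$$
where
$$\mathfrak s=\mathbf A\nabla U\cdot\nabla G+2UG-U^2G.$$
Thus $\mathfrak e_t+\operatorname{div}\mathfrak j=\mathfrak s$, with
$$|\mathfrak j|\lesssim|\nabla U||\nabla H|+H^2+|U||\nabla^2U|+|\nabla U|^2+|U|^3.$$

We have $\int\phi_r^2|U|^3\le a\|\phi_rU\|_4^2$. By the Sobolev inequality, for small $a$,
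$$e_r:=\int\phi_r^2\,\mathfrak e\sim\|\phi_rU\|_2^2+\|\phi_r\nabla U\|_2^2.$$
If $f$ has spectrum in $|\zeta|\le4\lambda$, then $\|\phi_r\nabla f\|_2\lesssim\lambda\|\phi_rf\|_2$. Together with $\|U\|_{L^\infty}\lesssim\lambda$, this gives $\int\phi_r^2|\mathfrak j|\le C\lambda^2e_r$ with an absolute constant $C$. We take $C_*\ge\max(2C,200)$.

For every $V^k_\lambda$-weight $W$ it follows that
$$\frac d{dt}\int W\mathfrak e\ge\frac12\int\dot w\,e_r\,dr+\int W\mathfrak s.$$
Hence
$$E_\lambda^2\lesssim a^2+\sup_W\Big|\iint W\mathfrak s\Big|. \tag{8.3}$$

**Cubic terms.** Let $U'$ denote $U$ or one of its first derivatives. For $\nu\le2\lambda$, write $P_\nu U'=\nu\,m_\nu(D)u_\nu$. Then $\|m_\nu(D)u_\nu\|_{V_\lambda^k}\lesssim E/\nu$. For $\nu\ge\lambda/(8C_0)$, Lemma 8(b) shows that $Wm_\nu(D)u_{\nu,\theta}$ is a wave of size $\lessapprox(B+E)/\nu$.

The terms $\mathbf A\nabla U\cdot\nabla G+2UG$ therefore contribute a sum of expressions
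$$\nu^2\,\mathbf\Lambda_g\big(Wm_\nu(D)u_\nu,\ u_{\mu'},\ u_{\mu''}\big).$$
Denote the three frequencies by $\zeta,\zeta',\zeta''$. The symbol $g$ is a bounded smooth multiple of
$$\sigma(\zeta)\big(\chi_\lambda(\zeta)-\chi_\lambda(\zeta')\chi_\lambda(\zeta'')\big).$$
Let $\mu$ and $K$ be the largest and smallest of $\nu,\mu',\mu''$. The expression vanishes unless $\mu\ge\lambda/2$. There are three cases.

1. If $K>\mu/C_0$, Lemma 10 gives $\lessapprox\vartheta_\mu^{1/2}(B+E)^3$.

2. If $K=\nu\le\mu/C_0$, Lemma 11(ii) gives $\lessapprox\nu^2(\mu/\nu)\vartheta_\mu B^2\mu^{-2}\le\vartheta_\mu B^2$.

3. If $K\le\mu/C_0$ is one of $\mu',\mu''$, then $\mu\le16\lambda$. Label the low frequency $\zeta_1$ and put $\zeta_2=\zeta$. The symbol is a bounded multiple of $\sigma_2(\chi_\lambda(\zeta_2)-\chi_\lambda(\zeta_1+\zeta_2))$. It is $O(\mathcal N)$, and it satisfies (7.2) because $\chi$ is radial. Lemma 11(i) gives $\lessapprox\vartheta_\mu(B+E)^2$.

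Summing over the dyadic frequencies, the cubic terms are $O(\lambda^{-\alpha/4}(B+E)^2)$.

**The quartic term.** The products $(u^{lo})^2$ cancel in $G$. So (6.3) gives
$$\|G\|_{L^2_{t,z}}\lessapprox T^{1/3}B\lambda^{-1},\qquad \|U^2-(u^{lo})^2\|_{L^2_{t,z}}\lessapprox T^{1/3}B\lambda^{-2}.$$
Therefore
$$\Big|\iint W\big(U^2-(u^{lo})^2\big)G\Big|\lessapprox T^{2/3}\lambda^{-3}B^2\le\lambda^{-7/9}B^2.$$

It remains to treat $\iint W(u^{lo})^2G$. The function $W(u^{lo})^2$ has spectrum in $|\zeta|\le\lambda/8$. At those frequencies $G=\partial(u^2-U^2)$, and only inputs with $\mu\sim\mu'\ge\lambda/4$ contribute. Integrate by parts and use (6.2). The part coming from $u^2$ is bounded by a constant times
$$\sum_{\mu\sim\mu'\ge\lambda/4}\|u^{lo}u_\mu\|_{L^2_{t,z}}\,\big\|(|u^{lo}|+|\nabla u^{lo}|)u_{\mu'}\big\|_{L^2_{t,z}}\lessapprox\lambda^{-3}B^2.$$
The part coming from $U^2$ is bounded in the same way.

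Inserting these estimates in (8.3) gives
$$E_\lambda^2\lesssim a^2+\lambda^{-\alpha/4}(B+E)^2.$$
This proves Proposition 7 and completes the proof of Theorem 1. ∎
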